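\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\tN}{\tilde{N}}

\begin{document}

\title{\sc Late-time attractors of the non-tilted Bianchi cosmologies of class B}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the late-time behaviour of the vacuum and non-tilted perfect fluid
cosmologies of Bianchi class B. We construct monotone functions on the full
scale-invariant state spaces and deduce that every expanding model with a linear
equation of state, $2/3<\gamma\leq 2$, converges to a single self-similar solution.
This proves the future attractor conjecture of Hewitt, Horwood and Wainwright for
the exceptional type VI$_{-1/9}$, and that of Hewitt and Wainwright for the
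remaining types. The theorems also cover large classes of nonlinear equations of state.
\end{abstract}

\section{Introduction}
\label{introduction}

The subject of this paper is the evolution at late times of spatially homogeneous
solutions of the Einstein equations. These solutions, the Bianchi models, are the
basic testing ground for the question whether an anisotropic universe becomes
isotropic as it expands~\cite{ch}, and what it approaches if it does not.

A Bianchi model is a spacetime $I\times G$ with metric $-dt^2+g(t)$, where $G$ is a
three-dimensional Lie group and $g(t)$ is left-invariant. We take the source to be a
perfect fluid with energy density $\mu\geq0$ and pressure $p=(\gamma-1)\mu$. The fluid
is assumed to be non-tilted, i.e., to flow along $\partial_t$. Let $H>0$ be one third
of the expansion of $\partial_t$. In units with $8\pi G_{\rm N}=1$, the dimensionless
time $\tau$, the density parameter $\Omega$ and the deceleration parameter $q$ are
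given by
\begin{equation}\label{basic}
\frac{d\tau}{dt}=H\ ,\qquad \Omega=\frac{\mu}{3H^2}\ ,\qquad H'=-(1+q)H\ ,
\end{equation}
where ${}'=d/d\tau$. When the shear and the structure constants are divided by $H$,
the field equations become a dynamical system whose fixed points are self-similar
spacetimes~\cite{we}.

A model is of class A if $G$ is unimodular and of class B otherwise~\cite{em}. The
future of the ever-expanding models of class A is well understood, see
\cite{we,whu,ringstrom,hhtw}. Class B comprises the types IV, V, VI$_h$ ($h<0$) and
VII$_h$ ($h>0$). For $h=-1/9$ the momentum constraints degenerate and admit an
additional shear component. The resulting \emph{exceptional} models are, together with
those of types VIII and IX, the most general non-tilted Bianchi models.

Two conjectures describe the future of class B. Hewitt and Wainwright~\cite{hw}, see
also \cite[Ch.~7]{we}, conjectured in 1993 that for $\gamma>2/3$ almost all
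non-exceptional models approach a vacuum plane wave or the Collins solution of type
VI$_h$. They proved this in vacuum and in further special cases. The general case with
matter is recorded as unproved in \cite[Sect.~2.2]{coley} and \cite{bh}, and we know
of no later proof.

For the exceptional models, Hewitt, Horwood and Wainwright
\cite[Conjecture~4.1]{hhw} conjectured that the future attractor is the flat Friedmann
model for $\gamma\leq2/3$, the Collins solution for $2/3<\gamma<10/9$, the arc of
Wainwright solutions for $\gamma=10/9$, and the Robinson--Trautman (or
Collinson--French) vacuum solution for $\gamma>10/9$. They showed that these solutions
are local sinks. The global statement was known for $\gamma<2/3$, and in a subset of
codimension two where one Killing field is hypersurface orthogonal~\cite{hewitt,hhw}.
More recently, Oude Groeniger~\cite{og} proved that $\Omega\rightarrow0$ when
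$4/3\leq\gamma\leq2$, and Lappicy and Uggla~\cite{lu} found monotone functions on
invariant subsets of the vacuum state space. To our knowledge the conjecture has
remained open for every $\gamma>2/3$, and also in vacuum. One obstacle, pointed out
in~\cite{lu}, is that the Hamiltonian structure which produces monotone functions in
class A is absent.

We prove both conjectures. Convergence holds for every solution, not only for generic
ones, and the limit is always a single fixed point.

Our extension to nonlinear equations of state follows the treatment of the static Vlasov--Poisson system by Heinzle,
Rendall and Uggla~\cite{hru}. They write the equations in bounded scale-invariant
variables, so that the matter model enters only through an index function. They then
take a function adapted to the critical \emph{constant} value of the index, and control
its derivative for any other index function by the deviation from that value
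\cite[Proposition~4.4]{hru}. In cosmology, scale-invariant variables have long been
standard~\cite{we}, and what was missing is the adapted function. For the exceptional
models we construct it at the critical value $\gamma=10/9$. It is then monotone for
every stiffer equation of state, linear or not, and in vacuum. A companion family
handles $\gamma<10/9$. For the non-exceptional models we show that the largest
eigenvalue of a scale-invariant $2\times2$ matrix is monotone for all equations of
state. This reduces the problem to a planar one, where the comparison with a critical
index applies once more.

Section~\ref{eos} specifies the equations of state, and Section~\ref{dyn} presents the
two dynamical systems. The monotone functions and their consequences are derived in
Section~\ref{analysis}. Section~\ref{convergence} contains the main theorems and their
proofs, and Section~\ref{outlook} some examples and remarks. An algebraic inequality
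is verified in Appendix~\ref{positivity}. From the literature the proofs use only the
reduced field equations.

\section{Equations of state}
\label{eos}

The conjectures concern linear equations of state, for which $\gamma$ is constant. We
allow more generally any matter model for which $\gamma=1+p/\mu$ is a continuous
function of $\tau\in[0,\infty)$ with values in $(0,2]$. For a barotropic fluid this
function is obtained by solving the conservation law $\mu'=-3\gamma(\mu)\mu$, which
does not involve the geometry. The same is true for a mixture of comoving
non-interacting fluids. It is convenient to work with the \emph{index function}
\begin{equation}\label{index}
\nu(\tau)=\tfrac14\big(3\gamma(\tau)-2\big)\ .
\end{equation}
The values $\gamma=2/3,\,10/9,\,2$ correspond to $\nu=0,\,1/3,\,1$. In vacuum $\gamma$
drops out of the equations, and \emph{we then set $\gamma\equiv2$}.

We call the equation of state \emph{asymptotically linear} with limit $\gamma_0$ if
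\begin{equation}\label{aslin}
\gamma(\tau)\rightarrow\gamma_0\quad(\tau\rightarrow\infty)\qquad\mbox{and}\qquad
\int_0^\infty|\gamma(\tau)-\gamma_0|\,d\tau<\infty\ .
\end{equation}
This holds, for instance, if $\gamma(\mu)=\gamma_0+O(\mu^\delta)$ as $\mu\rightarrow0$
with $\gamma_0,\delta>0$, since $\mu$ then decays exponentially in $\tau$.

The pressure occurs neither in the constraints nor in the evolution equations for the
shear and the structure constants. It affects the normalized equations only through
the Raychaudhuri equation
\begin{equation}\label{q}
q=2\Sigma^2+2\nu\Omega\ ,
\end{equation}
where $\Sigma^2$ is the squared normalized shear. The systems of the next section are
therefore valid for variable $\nu$ as they stand. Both imply
\begin{equation}\label{Omega}
\Omega'=2(q-2\nu)\,\Omega=4\big[\Sigma^2-\nu(1-\Omega)\big]\,\Omega\ ,
\end{equation}
so that $\Omega$ is either positive at all times or identically zero.

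\section{Dynamical systems formulation}
\label{dyn}

Throughout we write $\sigma$ for the normalized shear component usually denoted by
$\Sigma_+$.

\subsection*{Exceptional models}

According to \cite[Eqs.~(2.2), (2.8)--(2.11)]{hhw}, the exceptional models are the
solutions with $A>0$, $\Sigma_2>0$, $\Omega\geq0$ of
\begin{subequations}\label{exc}
\begin{align}
\sigma'&=(q-2)\sigma+3\Sigma_2^2-2N_-^2-6A^2\ ,\\
\Sigma_-'&=(q-2)\Sigma_- -\sqrt3\,\big(\Sigma_2^2-2\Sigma_\times^2+2N_-^2-2A^2\big)\ ,\\
\Sigma_2'&=(q-2-3\sigma+\sqrt3\,\Sigma_-)\Sigma_2\ ,\\
\Sigma_\times'&=(q-2-2\sqrt3\,\Sigma_-)\Sigma_\times-8N_-A\ ,\\
N_-'&=(q+2\sigma+2\sqrt3\,\Sigma_-)N_-+6\Sigma_\times A\ ,\\
A'&=(q+2\sigma)A\ ,
\end{align}
\end{subequations}
where $\Sigma^2=\sigma^2+\Sigma_-^2+\Sigma_2^2+\Sigma_\times^2$ and
\begin{equation}\label{exccon}
\Omega=1-\Sigma^2-N_-^2-4A^2\ ,\qquad (\sigma+\sqrt3\,\Sigma_-)A=\Sigma_\times N_-\ .
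\end{equation}

We solve the second constraint by a rotation. Up to notation the new variables are the
polar variables of Oude Groeniger~\cite{og}. Let $S=\sqrt3\,\Sigma_-$,
$X=\sqrt3\,\Sigma_\times$, and
\begin{equation}\label{newvar}
K=N_-^2+3A^2\ ,\quad c=\frac{N_-}{\sqrt K}\ ,\quad w=1-c^2=\frac{3A^2}{K}\ ,\quad
y=cS+\sqrt w\,X\ .
\end{equation}
The constraint becomes $\sqrt w\,S-cX=-\sqrt w\,\sigma$, whence
\begin{equation}\label{inverse}
S=cy-w\sigma\ ,\qquad X=\sqrt w\,(y+c\sigma)\ ,\qquad S^2+X^2=y^2+w\sigma^2\ .
\end{equation}
The system~(\ref{exc}) takes the form
\begin{subequations}\label{polar}
\begin{align}
\sigma'&=(q-2)\sigma+3\Sigma_2^2-2K\ ,\label{sigmaeq}\\
y'&=(q-2)y-c\,(3\Sigma_2^2+6K-2w\sigma^2)\ ,\label{yeq}\\
\Sigma_2'&=\big(q-2-(4-c^2)\sigma+cy\big)\Sigma_2\ ,\\
K'&=2(q+2\sigma+2cy)K\ ,\\
c'&=2wy\ ,\qquad\mbox{so that}\quad w'=-4cwy\ .
\end{align}
\end{subequations}
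Only~(\ref{yeq}) needs an intermediate step. Differentiating the definition of $y$
gives
\[
y'=(q-2)y-c\,(3\Sigma_2^2+6K)+2(\sqrt w\,y-X)(\sqrt w\,S-cX)\ ,
\]
and the last term equals $2cw\sigma^2$ by~(\ref{inverse}). From~(\ref{q})
and~(\ref{exccon}) we obtain
\begin{align}
1&=\big(1+\tfrac w3\big)(\sigma^2+K)+\tfrac13y^2+\Sigma_2^2+\Omega\ ,\label{gauss}\\
2-q&=2\big(1+\tfrac w3\big)K+2(1-\nu)\Omega\ .\label{twominusq}
\end{align}

\subsection*{Non-exceptional models}

Let $k=-1/(3h)$ for the types VI$_h$ and VII$_h$, and $k=0$ for the types IV and V.
Thus $k>0$ precisely for type VI$_h$, which includes type III ($h=-1$). The
non-exceptional models are the solutions with $A>0$ and $\tS,\tN,\Omega\geq0$ of the
Hewitt--Wainwright system \cite{hw}, see also \cite[Sect.~1.3]{radermacher}, where
$A^2$ is called $\tilde A$:
\begin{subequations}\label{nonexc}
\begin{align}
\sigma'&=(q-2)\sigma-2\tN\ ,\\
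\tS'&=2(q-2)\tS-4\sigma A^2-4\Delta N_+\ ,\\
\Delta'&=2(q+\sigma-1)\Delta+2(\tS-\tN)N_+\ ,\\
N_+'&=(q+2\sigma)N_++6\Delta\ ,\\
A'&=(q+2\sigma)A\ .
\end{align}
\end{subequations}
Here $\Sigma^2=\sigma^2+\tS$, $\tN=\frac13N_+^2+kA^2$, and
\begin{equation}\label{nonexccon}
\Omega=1-\Sigma^2-\tN-A^2\ ,\qquad \tS\tN-\Delta^2=\sigma^2A^2\ .
\end{equation}
The models of type VI$_{-1/9}$ with $\Sigma_2=0$ are the case $k=3$. For type VI$_h$
we define the critical values
\begin{equation}
\nu_h=\frac{k}{1+k}\ ,\qquad \gamma_h=\frac{2+4\nu_h}{3}=\frac{2(1-h)}{1-3h}\ .
\end{equation}

For both systems the constraints are preserved and the state space has compact
closure. Solutions therefore exist for all $\tau\geq0$, and every polynomial in the
variables of (\ref{polar}) or (\ref{nonexc}) is a Lipschitz function of $\tau$. Since
$q\geq-1$, the function $H$ is non-increasing, and $\tau\rightarrow\infty$ corresponds
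to $t\rightarrow\infty$.

\section{Dynamical systems analysis}
\label{analysis}

Table~\ref{fixed} lists the fixed points that will occur as limits. They are the flat
Friedmann point $F$, the Collins points $C_r$, the Wainwright points $W_\alpha$, the
Robinson--Trautman point $RT$, and the plane wave points $P_\lambda^\pm$. Note that
$W_0=C_{1/3}$ and $W_1=RT$. For $k>0$ we have $P_k^+=P_k^-=C_{\nu_h}$. For $k\leq0$
the points $P_0^\pm$ represent the Milne model.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|cccc|c|}
\hline
System~(\ref{exc}) & $\sigma$ & $\Sigma_2^2$ & $A^2$ & $\Omega$ & Range\\ \hline
$F$ & $0$ & $0$ & $0$ & $1$ & \\
$C_r$ & $-r$ & $0$ & $\frac{r(1-r)}{3}$ & $1-\frac{4r}{3}$ & $\nu=r\in(0,\frac34)$\\
$W_\alpha$ & $-\frac13$ & $\frac{5\alpha^2}{27}$ & $\frac{4+5\alpha^2}{54}$ &
$\frac{5(1-\alpha^2)}{9}$ & $\nu=\frac13$, $\alpha\in[0,1]$\\
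$RT$ & $-\frac13$ & $\frac5{27}$ & $\frac16$ & $0$ & \\ \hline\hline
System~(\ref{nonexc}) & $\sigma$ & $\tS$ & $A^2$ & $\Omega$ & Range\\ \hline
$C_r$ & $-r$ & $\frac{r^2}{k}$ & $\frac{r(1-r)}{k}$ & $1-\frac{r}{\nu_h}$ &
$\nu=r\in(0,\nu_h]$\\
$P^\pm_\lambda$ & $-\frac{\lambda}{1+\lambda}$ & $\frac{\lambda}{(1+\lambda)^2}$ &
$\frac{1}{(1+\lambda)^2}$ & $0$ & $\lambda\geq\max(k,0)$\\ \hline
\end{tabular}
\end{center}
\caption{Fixed points. In the upper part $N_-=\Sigma_\times=0$ and
$\sqrt3\,\Sigma_-=-\sigma$. In the lower part $\Delta=0$, with $N_+=0$ at $C_r$ and
$N_+=\pm A\sqrt{3(\lambda-k)}$ at $P_\lambda^\pm$.}
\label{fixed}
\end{table}

The $\omega$-limit set of a solution $x(\tau)$ is the set of its accumulation points
as $\tau\rightarrow\infty$. It is non-empty, compact and connected. Because $\nu$ may
depend on $\tau$, we replace the usual invariance principle by two standard facts. The
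first is a form of Barbalat's lemma.

\begin{lemma}\label{tools}
{\rm(a)} Let $f$ be Lipschitz on $[0,\infty)$, and let $f=f_1'+f_2+f_3$ almost
everywhere, where $f_1$ is Lipschitz and has a finite limit, $f_2$ is integrable, and
$f_3\rightarrow0$. Then $f\rightarrow0$ as $\tau\rightarrow\infty$.

{\rm(b)} Through each $\omega$-limit point of a solution of~(\ref{nonexc}) there
passes a Lipschitz curve $\bar x$, defined on $\mathbb{R}$ and contained in the
$\omega$-limit set, which solves~(\ref{nonexc}) almost everywhere for a measurable
index function with values in $[\liminf\nu,\limsup\nu]$.
\end{lemma}

\begin{proof}
(a) For each $\delta>0$ the mean of $f$ over $[\tau,\tau+\delta]$ tends to zero. It
differs from $f(\tau)$ by at most $\mathrm{const}\cdot\delta$.

(b) The system has the form $x'=g_0(x)+\nu g_1(x)$ with polynomial $g_i$. Let
$x(\tau_n)$ converge to the given point, where $\tau_n\rightarrow\infty$. Along a
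subsequence, $x(\tau_n+\cdot)$ converges locally uniformly and $\nu(\tau_n+\cdot)$
converges weakly in $L^2$ on bounded intervals. We can thus pass to the limit in the
integrated equation.
\end{proof}

We call the curves $\bar x$ \emph{limit solutions}.

\subsection*{Exceptional models}

For a constant $0<r\leq1/3$ let
\begin{equation}\label{constants}
L=\frac{6(1-r)}{3-4r^2}\ ,\qquad b=\frac{2rL}{3}\in(0,1)\ ,\qquad
\Lambda_r=1+\frac r3\,(4w\sigma+cy)\ .
\end{equation}
By~(\ref{gauss}) and the Cauchy--Schwarz inequality,
\[
(4w\sigma+cy)^2\leq\frac{16w^2}{1+w/3}+3c^2\leq12w+3c^2\leq12\ ,
\]
so that $1/2<\Lambda_r<3/2$. Define
\begin{align}
Z_*&=\frac{\Sigma_2^{5/23}\,A^{18/23}\,w^{9/92}\,\exp(-4w/27)}{\Lambda_{1/3}}\ ,
\label{Zstar}\\[1ex]
Z_r&=\frac{A^{b}\,\Omega^{(1-b)/2}\,w^{b/8}\,\exp(-4r^2w/3)}{\Lambda_r}\ .\label{Zr}
\end{align}
Both functions take values in $[0,2]$. Along an exceptional solution $Z_*>0$, and
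$Z_r>0$ if $\Omega>0$.

On the subset $c=y=0$ studied in~\cite{hewitt}, each of them is a monomial divided by
an affine function of the shear. This is the known form of monotone functions in
Hamiltonian Bianchi models \cite{we,hu}. Extending such a function off a subset was
also the strategy of~\cite{hlsu} for tilted type II. The new element here is the
dependence on $c$ and $y$.

\begin{proposition}\label{monotone} \textbf{(Monotone functions)}.
There is a constant $\delta_0>0$ with the following property. Let
$D_r=(\sigma+r)^2+c^2\sigma^2+y^2$. Along every exceptional solution
\begin{equation}\label{dZstar}
(\log Z_*)'\geq\delta_0D_{1/3}+\frac{2(\nu-\frac13)\,\Omega}{\Lambda_{1/3}}\ .
\end{equation}
If $\Omega>0$ and $0<r\leq1/3$, then also
\begin{equation}\label{dZr}
(\log Z_r)'\geq\delta_0D_r+(1-3r)\Sigma_2^2-4|\nu-r|\ .
\end{equation}
\end{proposition}

\begin{proof}
We begin with the denominator. Let $B=4w\sigma+cy$. From~(\ref{polar}) and the
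identity $8w+6c^2=6(1+w/3)$ we find
\[
B'=(q-2)B+3(4-5c^2)\Sigma_2^2-6\big(1+\tfrac w3\big)K
+2w\,(y^2-8c\sigma y+c^2\sigma^2)\ .
\]
Now $\Lambda_r'-(q-2)\Lambda_r=(2-q)+\frac r3\big(B'-(q-2)B\big)$. We
insert~(\ref{twominusq}) and eliminate $K$ by means of~(\ref{gauss}). The result is
\begin{equation}\label{dLambda}
\Lambda_r'=(q-2)\Lambda_r+T-2(\nu-r)\Omega-(2-6r+5rc^2)\Sigma_2^2\ ,
\end{equation}
where
\begin{equation}\label{T}
T=2(1-r)\Big[1-\big(1+\tfrac w3\big)\sigma^2-\tfrac13y^2\Big]
+\tfrac{2r}{3}\,w\,(y^2-8c\sigma y+c^2\sigma^2)\ .
\end{equation}

To treat the numerators, let
\begin{equation}\label{ell}
\ell=L\big(1+\tfrac{4r}{3}\sigma\big)+\tfrac r3\,(16rw-L)\,cy+\epsilon c^2\sigma\ ,
\end{equation}
where $\epsilon=0$ in the case of $Z_r$, and $r=1/3$, $\epsilon=5/23$ in the case of
$Z_*$. The logarithmic derivative of the numerator of $Z_*$ is
\[
\tfrac5{23}\big(q-2-(4-c^2)\sigma+cy\big)+\tfrac{18}{23}(q+2\sigma)
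-\tfrac9{23}cy+\tfrac{16}{27}wcy=q-2+\ell\ ,
\]
because $L=36/23$ for $r=1/3$. For the numerator of $Z_r$ it is
\[
b(q+2\sigma)+(1-b)(q-2\nu)-\tfrac b2cy+\tfrac{16}{3}r^2wcy
=q-2+\ell-2(1-b)(\nu-r)\ ,
\]
because $2-2(1-b)r=L$. With $Q=\ell\Lambda_r-T$ we thus obtain the identities
\begin{align}
\Lambda_{1/3}\,(\log Z_*)'&=Q+\tfrac53c^2\Sigma_2^2+2(\nu-\tfrac13)\,\Omega\ ,
\label{idstar}\\
\Lambda_r\,(\log Z_r)'&=Q+(2-6r+5rc^2)\Sigma_2^2
+2(\nu-r)\big(\Omega-(1-b)\Lambda_r\big)\ .\label{idr}
\end{align}

In Appendix~\ref{positivity} we show that in both cases $Q$ is a quadratic form in
$(\sigma+r,\,c\sigma,\,y)$, with coefficients depending on $c$ and $r$, and that this
form is uniformly positive definite. The inequalities follow from
$1/2<\Lambda_r<3/2$ and $|\Omega/\Lambda_r-(1-b)|\leq2$.
\end{proof}

\begin{proposition}\label{globalexc} \textbf{(Global dynamics)}.
Let $0<r\leq1/3$, and consider an exceptional solution along which $D_r$ and
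$|\nu-r|\,\Omega$ are integrable. Then $w\rightarrow1$, and every $\omega$-limit point
satisfies $\sigma=-r$, $\sqrt3\,\Sigma_-=r$, $\Sigma_\times=N_-=0$, and
\begin{equation}\label{linear}
4A^2+\Sigma_2^2+\Omega=1-\tfrac43r^2\ ,\qquad
(8r-6)A^2+3\Sigma_2^2+2r(1-r)\Omega=0\ .
\end{equation}
In particular, an $\omega$-limit point with $\Sigma_2=0$ is $C_r$, and for $r=1/3$
every $\omega$-limit point is one of the $W_\alpha$, $0\leq\alpha\leq1$.
\end{proposition}

\begin{proof}
Lemma~\ref{tools}(a) gives $D_r\rightarrow0$. Hence $\sigma\rightarrow-r\neq0$,
$y\rightarrow0$ and $c\rightarrow0$. The limits of $\Sigma_-$, $\Sigma_\times$ and
$N_-$ are read off from (\ref{newvar}) and~(\ref{inverse}). Since
$K-3A^2\rightarrow0$, the first relation in~(\ref{linear}) follows
from~(\ref{gauss}).

Let $f$ be the left hand side of the second relation, evaluated along the solution.
Equations (\ref{sigmaeq}) and~(\ref{twominusq}) show that
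\[
\sigma'=(q-2)(\sigma+r)+r(2-q)+3\Sigma_2^2-2K=f-2r(\nu-r)\Omega+o(1)\ .
\]
Therefore $f\rightarrow0$ by Lemma~\ref{tools}(a). Finally, (\ref{linear}) is a linear
system for $(A^2,\Omega)$ with determinant $6-8r^2\neq0$. Its solution for
$\Sigma_2=0$ is $C_r$. For $r=1/3$ and $\Sigma_2^2=5\alpha^2/27$ it is $W_\alpha$, and
$\Omega\geq0$ requires $\alpha\leq1$.
\end{proof}

\subsection*{Non-exceptional models}

Consider the matrix
\begin{equation}\label{M}
M=\frac1{A^2}\begin{pmatrix}\tS&\Delta\\ \Delta&\tN\end{pmatrix}\ ,
\end{equation}
and let $\lambda$ be its largest eigenvalue. By~(\ref{nonexccon}), $M$ is positive
semidefinite with $\det M=\sigma^2/A^2$. Consequently
\begin{equation}\label{lambdabounds}
\lambda\geq\frac{|\sigma|}{A}\ ,\qquad
\lambda\geq M_{22}=k+\frac{N_+^2}{3A^2}\geq\max(k,0)\ .
\end{equation}
Since $1-\Omega=\sigma^2+A^2+A^2\,\mathrm{tr}\,M$, we also have
\begin{equation}\label{twosided}
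(|\sigma|+A)^2\leq1-\Omega\leq(1+\lambda)^2A^2\ .
\end{equation}
At $P_\lambda^\pm$ the matrix $M$ is $\lambda$ times the identity, in agreement with
the notation of Table~\ref{fixed}.

The choice of $\lambda$ is suggested by the light cone estimates for Gowdy spacetimes,
which go back to Moncrief~\cite{moncrief}. Indeed, $2A\sqrt\lambda$ is the sum of the
square roots of $\tS+\tN\pm2\sigma A$, and these two quantities are the analogues of
the null energy densities used there.

\begin{proposition}\label{eigenvalue} \textbf{(Monotone eigenvalue)}.
For any index function, $\lambda$ is non-increasing along the solutions
of~(\ref{nonexc}) with $A>0$, including limit solutions. Wherever $\lambda$ is
differentiable,
\begin{equation}\label{dlambda}
\lambda'=-4\,\xi_1^2\,\Gamma\ ,\qquad \Gamma:=(1+\sigma)\lambda+\sigma\geq0\ ,
\end{equation}
for every unit eigenvector $(\xi_1,\xi_2)$ of $M$ belonging to $\lambda$. If
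$\Gamma=0$ at a point, then $M=0$ or the point is a plane wave point.
\end{proposition}

\begin{proof}
From~(\ref{nonexc}) we obtain
\begin{subequations}\label{dM}
\begin{align}
M_{11}'&=-4(1+\sigma)M_{11}-4\sigma-4N_+M_{12}\ ,\\
M_{12}'&=-2(1+\sigma)M_{12}+2N_+(M_{11}-M_{22})\ ,\label{dM12}\\
M_{22}'&=4N_+M_{12}\ .
\end{align}
\end{subequations}
The index function does not appear, so $M$ is $C^1$ even along limit solutions, and
$\lambda$ is locally Lipschitz. With
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$E=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ the equations read
\[
M'=2N_+(JM-MJ)-2(1+\sigma)(EM+ME)-4\sigma E\ .
\]
Let $\lambda$ be differentiable at $\tau_0$ and let $\xi$ be a unit eigenvector for
$\lambda(\tau_0)$. The function $\lambda(\tau)-\xi^TM(\tau)\xi$ has a minimum at
$\tau_0$, so $\lambda'=\xi^TM'\xi$ there. The commutator does not contribute, and the
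remaining terms give $-4\xi_1^2\Gamma$.

If $\sigma\geq0$, then $\Gamma\geq0$, with equality only for $\lambda=0$, i.e., $M=0$.
If $\sigma<0$, then $1+\sigma\geq A$ by~(\ref{twosided}), and hence
$\Gamma\geq A\lambda-|\sigma|\geq0$ by~(\ref{lambdabounds}). Equality requires
$1+\sigma=A$ and $\lambda^2=\det M$. Then $\Omega=0$, $M$ is $\lambda$ times the
identity, and $\sigma=-\lambda A$. These are the points $P_\lambda^\pm$.
\end{proof}

For $k>0$ let $\mathcal{S}_h$ be the subset of the state space where $N_+=\Delta=0$
and $A>0$.

\begin{proposition}\label{globalnonexc} \textbf{(Global dynamics)}.
Assume that $\liminf\nu>0$. Along every non-exceptional solution $A$ is bounded away
from zero. Moreover, either the solution converges to a plane wave point, or $k>0$ and
its $\omega$-limit set lies in $\mathcal{S}_h$.
\end{proposition}

\begin{proof}
Let $\lambda_0=\lambda(0)$. By Proposition~\ref{eigenvalue}, (\ref{lambdabounds})
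and~(\ref{twosided}), at late times
\[
(\log A)'=q+2\sigma\geq2\nu\big(1-(1+\lambda_0)^2A^2\big)-2\lambda_0A\ .
\]
Hence there are $\delta,\tau_1>0$ such that $A'>0$ whenever $\tau\geq\tau_1$ and
$A\leq\delta$. This proves the first claim. It follows that $\lambda$ is defined on
the $\omega$-limit set, where it has the constant value
$\lambda_\infty=\lim\lambda\geq\max(k,0)$. We distinguish three cases.

Suppose that $\lambda_\infty>\max(k,0)$, and that $\Gamma>0$ at some $\omega$-limit
point. Along a limit solution through this point $\lambda$ is constant, and $\Gamma>0$
on an open interval. By~(\ref{dlambda}) every eigenvector for $\lambda$ has $\xi_1=0$
on this interval. This means that $M_{12}=0$ and $M_{11}<M_{22}=\lambda_\infty$. Now
(\ref{dM12}) gives $N_+=0$, so that $\lambda_\infty=k$, a contradiction. Thus
$\Gamma=0$ on the $\omega$-limit set, which is therefore contained in
$\{P^+_{\lambda_\infty},P^-_{\lambda_\infty}\}$. Being connected, it is one point.

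Suppose that $\lambda_\infty=0$, so that $k\leq0$. Then $\sigma$, $\tS$, $\Delta$ and
$\tN$ tend to zero. Since $1-\Omega\geq A^2$, the bracket in~(\ref{Omega}) is
eventually below a negative constant. Hence $\Omega\rightarrow0$, $A\rightarrow1$ and
$N_+^2\rightarrow-3k$, and the solution converges to $P_0^+$ or $P_0^-$.

Suppose that $\lambda_\infty=k>0$. At every $\omega$-limit point~(\ref{lambdabounds})
gives $N_+=0$ and $M_{22}=\lambda$. The latter implies that $(0,1)$ is an eigenvector
of $M$, so that $\Delta=0$.
\end{proof}

It remains to identify the limit solutions in $\mathcal{S}_h$. The function used for
this is of the known type \cite{hw,we}.

\begin{lemma}\label{planar}
Let $k>0$, and let $\bar x:\mathbb{R}\rightarrow\mathcal{S}_h$ be a Lipschitz solution
of~(\ref{nonexc}) with a measurable index function $\nu\leq1$ and with $\inf A>0$.
Assume one of the following:
\begin{itemize}
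\item[\rm(a)] $r=\nu_h$, and either $\nu\geq r$ or $\Omega\equiv0$;
\item[\rm(b)] $0<r<\nu_h$, $\nu\equiv r$, and $\inf\Omega>0$.
\end{itemize}
Then $\bar x\equiv C_r$.
\end{lemma}

\begin{proof}
If $\Omega\equiv0$ we may replace $\nu$ by $1$. On $\mathcal{S}_h$ we have $\tN=kA^2$
and $\tS=\sigma^2/k$, and therefore
\begin{equation}\label{gaussS}
1=\frac{\sigma^2}{\nu_h}+(1+k)A^2+\Omega\ ,\qquad 2-q=2(1+k)A^2+2(1-\nu)\Omega\ .
\end{equation}
Define
\[
m=\frac{r}{\nu_h}\ ,\qquad \beta=\frac{m(1-r)}{1-mr}\ ,\qquad
Y=\frac{A^\beta\,\Omega^{(1-\beta)/2}}{1+m\sigma}\ .
\]
In case (a) we have $m=\beta=1$ and $Y=A/(1+\sigma)$. In both cases $\log Y$ is
bounded, since $1+m\sigma\geq1-|\sigma|\geq A$. As $(1-\beta)(\nu-r)=0$, the numerator
of $Y$ has the logarithmic derivative $q-2+(2\beta/m)(1+m\sigma)$. For the
denominator, (\ref{gaussS}) gives
\[
(1+m\sigma)'=(q-2)(1+m\sigma)+2(1-r)\Big(1-\frac{\sigma^2}{\nu_h}\Big)-2(\nu-r)\Omega\ .
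\]
Combining the two we find
\begin{equation}\label{dY}
(1+m\sigma)(\log Y)'=\frac{2\beta}{r}\,(\sigma+r)^2+2(\nu-r)\Omega\ .
\end{equation}
Both terms on the right are non-negative, hence integrable over $\mathbb{R}$.
Lemma~\ref{tools}(a), used in both time directions, yields $\sigma\rightarrow-r$ as
$\tau\rightarrow\pm\infty$. Next,
\begin{equation}\label{fS}
\begin{split}
\sigma'&=(q-2)(\sigma+r)-2r(\nu-r)\Omega+2f\ ,\\
f&:=(r-\nu_h)(1+k)A^2+r(1-r)\Omega\ ,
\end{split}
\end{equation}
so the same lemma yields $f\rightarrow0$. When $\sigma=-r$, the equation $f=0$ and the
first equation in~(\ref{gaussS}) form a linear system for $((1+k)A^2,\Omega)$ with
determinant $r^2-\nu_h\neq0$, whose solution is $C_r$. Thus $\bar x\rightarrow C_r$ in
both time directions, and the monotone function $Y$ is constant. By (\ref{dY})
and~(\ref{fS}) we then have $\sigma\equiv-r$ and $f\equiv0$, i.e., $\bar x\equiv C_r$.
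\end{proof}

\section{Convergence to self-similar solutions}
\label{convergence}

Recall that $\gamma(\tau)$ is continuous with values in $(0,2]$ and that vacuum
solutions are assigned $\gamma\equiv2$. Convergence refers to the variables of
(\ref{exc}) or~(\ref{nonexc}) as $\tau\rightarrow\infty$. For constant $\gamma$ the
first theorem is Conjecture~4.1 of~\cite{hhw}. Its part (iv) is elementary and is
included for completeness.

\begin{theorem}\label{main1}
Consider any expanding non-tilted exceptional model of Bianchi type
{\rm VI}$_{-1/9}$.
\begin{itemize}
\item[\rm(i)] If $\gamma\geq10/9$ for all large $\tau$ and
$\int^\infty(\gamma-10/9)\,d\tau=\infty$, then the solution converges to the
Robinson--Trautman point $RT$. This applies in particular in vacuum and for every
constant $\gamma>10/9$.
\item[\rm(ii)] If $\Omega>0$ and the equation of state is asymptotically linear with
$\gamma_0=10/9$, then the solution converges to a single Wainwright point $W_\alpha$
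with $0<\alpha<1$.
\item[\rm(iii)] If $\Omega>0$ and the equation of state is asymptotically linear with
$2/3<\gamma_0<10/9$, then the solution converges to the Collins point $C_r$ with
$r=(3\gamma_0-2)/4$.
\item[\rm(iv)] If $\Omega>0$ and $\gamma\leq2/3$ for all large $\tau$, then the
solution converges to the flat Friedmann point $F$.
\end{itemize}
\end{theorem}

\begin{proof}
We treat (i) and (ii) together. The last term in~(\ref{dZstar}) is eventually
non-negative in case (i) and integrable in case (ii). Since $\log Z_*$ is bounded
above, in both cases $\log Z_*$ has a finite limit, and $D_{1/3}$ and
$|\nu-1/3|\,\Omega$ are integrable. By Proposition~\ref{globalexc} the $\omega$-limit
set consists of points $W_\alpha$, $0\leq\alpha\leq1$. At these points $w=1$ and
$\Lambda_{1/3}=23/27$, so that
\[
Z_*(W_\alpha)=\mathrm{const}\cdot\alpha^{5/23}\,(4+5\alpha^2)^{9/23}\ .
\]
This expression is strictly increasing in $\alpha$ and vanishes at $\alpha=0$. Hence
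the solution converges to a single point $W_\alpha$ with $\alpha>0$.

In case (i), $\alpha<1$ would give $\Omega$ a positive limit. Then $\nu-1/3$ would be
integrable, contrary to the assumption. Thus $\alpha=1$. In case (ii),
inequality~(\ref{dZr}) with $r=1/3$ shows that $Z_{1/3}$ is bounded away from zero.
The same is then true of $\Omega$, so that $\alpha<1$.

In case (iii) we have $0<r<1/3$. Since $\log Z_r$ is bounded above and $|\nu-r|$ is
integrable, (\ref{dZr}) shows that $D_r$ and $\Sigma_2^2$ are integrable.
Lemma~\ref{tools}(a) gives $\Sigma_2\rightarrow0$, and Proposition~\ref{globalexc}
leaves $C_r$ as the only $\omega$-limit point.

In case (iv), (\ref{Omega}) gives $(\log\Omega)'\geq4\Sigma^2$ at late times. Hence
$\Sigma^2$ is integrable and tends to zero. Then $\sigma'=-2K+o(1)$, so that
$K\rightarrow0$ by Lemma~\ref{tools}(a).
\end{proof}

For constant $\gamma$ the second theorem is the conjecture of Hewitt and Wainwright,
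with no exceptional set of initial data.

\begin{theorem}\label{main2}
Consider any expanding non-tilted non-exceptional model of Bianchi class B with
$\liminf\gamma>2/3$.
\begin{itemize}
\item[\rm(i)] Let the type be {\rm IV}, {\rm V} or {\rm VII}$_h$, or let it be
{\rm VI}$_h$ with $\liminf\gamma\geq\gamma_h$. Then the solution converges to a single
plane wave point, and $\lim\Sigma^2\leq(3\limsup\gamma-2)/4$.
\item[\rm(ii)] Let the type be {\rm VI}$_h$, with $\Omega>0$ and
$\gamma\rightarrow\gamma_0<\gamma_h$. Then the solution converges to the Collins point
$C_r$ with $r=(3\gamma_0-2)/4$.
\end{itemize}
\end{theorem}

\begin{proof}
First note that $\Sigma^2=\lambda/(1+\lambda)$ at $P_\lambda^\pm$. If a solution with
$\Omega>0$ converges to this point, then
$(\log\Omega)'=4\lambda/(1+\lambda)-4\nu+o(1)$. Since $\Omega\rightarrow0$, this
requires
\begin{equation}\label{shearbound}
\frac{\lambda}{1+\lambda}\leq\limsup\nu\ .
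\end{equation}
In vacuum, (\ref{shearbound}) is trivial.

(i) By Proposition~\ref{globalnonexc} we may assume that $k>0$ and that the
$\omega$-limit set lies in $\mathcal{S}_h$. Every limit solution then satisfies
hypothesis (a) of Lemma~\ref{planar}. Hence the solution converges to
$C_{\nu_h}=P_k^\pm$. The bound on the shear is~(\ref{shearbound}).

(ii) Every plane wave point has $\lambda/(1+\lambda)\geq\nu_h>r$, so none of them can
be the limit, by~(\ref{shearbound}). According to Proposition~\ref{globalnonexc}, the
$\omega$-limit set lies in $\mathcal{S}_h$.

We claim that there are $\delta,\tau_1>0$ such that $\Omega'>0$ whenever
$\tau\geq\tau_1$ and $\Omega\leq\delta$. Otherwise there is a sequence
$\tau_n\rightarrow\infty$ with $\Omega'(\tau_n)\leq0$ along which the solution
converges to a point with $\Omega=0$. A limit solution through this point has
$\Omega\equiv0$, so the point is $C_{\nu_h}$ by Lemma~\ref{planar}(a). But then
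$(\log\Omega)'(\tau_n)\rightarrow4(\nu_h-r)>0$, a contradiction.

The claim shows that $\Omega$ is bounded away from zero. Every limit solution
therefore satisfies hypothesis (b) of Lemma~\ref{planar} and equals $C_r$.
\end{proof}

\section{Conclusions and outlook}
\label{outlook}

Theorems \ref{main1} and~\ref{main2} show that every expanding non-tilted model of
class B, in vacuum or with constant $\gamma\in(2/3,2]$, is asymptotically self-similar
to the future. In particular there are no periodic orbits and no chaotic attractors at
late times. Since $q$ has a limit $q_\infty$ and $d(H^{-1})/dt=1+q$, we also obtain
$tH\rightarrow1/(1+q_\infty)$. For every exceptional vacuum model, $tH\rightarrow3/5$
and $\Sigma^2\rightarrow1/3$. Class B thus differs from the types VII$_0$ and VIII,
where asymptotic self-similarity is known to fail \cite{whu,hhtw}.

As examples, consider exceptional models filled with radiation, with dust, or with
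both. For radiation, $\gamma=4/3$, the matter becomes negligible and the limit is $RT$.
For dust the limit is the Collins solution with $\Omega=2/3$. A mixture of the two is
asymptotically linear with $\gamma_0=1$, so that any positive amount of dust changes
the limit from $RT$ to the Collins solution. The integral condition in
Theorem~\ref{main1}(i) is sharp. If $\Omega>0$ and $\gamma$ tends to $10/9$ from
above, parts (i) and (ii) show that the limit is $RT$ if and only if the integral
diverges.

Proposition~\ref{eigenvalue} also gives information at finite times. Since
$\Sigma^2\leq\lambda(1+\lambda)A^2$, every non-exceptional model satisfies
$\Sigma^2(\tau)\leq\lambda(0)(1+\lambda(0))$ for all $\tau\geq0$, whatever the equation
of state. The open Friedmann models are those with $\lambda=0$. A model of type VII$_h$
that starts close to one of them therefore keeps a small normalized shear forever,
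although the shear tends to zero only if $\lambda_\infty=0$.

We have not addressed rates of convergence or the approach to the initial singularity.
Tilted fluids, whose late-time behaviour is considerably richer~\cite{tilted}, are also
outside the scope of the theorems. The functions $Z_*$ and $\lambda$ do not depend on
the equation of state, and they may be a useful starting point for that case and for
collisionless matter.

\begin{appendix}

\section{Positivity of the quadratic form $Q$}
\label{positivity}

Let $Q=\ell\Lambda_r-T$ be defined by (\ref{constants}), (\ref{T}) and~(\ref{ell}),
with $|c|\leq1$ and $w=1-c^2$. The two cases to be considered are $\epsilon=0$,
$0<r\leq1/3$, and $\epsilon=5/23$, $r=1/3$. Set
\[
\zeta=\sigma+r\ ,\qquad z=c\sigma\ ,\qquad a=\tfrac43L\ .
\]
We show that $Q\geq\delta_1(\zeta^2+z^2+y^2)$ with an absolute constant $\delta_1>0$.

We first expand $Q$ in powers of $y$, leaving the contribution of $\epsilon$ to the
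end. We use $2(1-r)=L(1-\frac43r^2)$ and
\[
\big(1+\tfrac{4r}3\sigma\big)^2-\big(1-\tfrac43r^2\big)\big(1-\tfrac43\sigma^2\big)
=\tfrac43\zeta^2\ .
\]
The terms free of $y$ are
\begin{align*}
&L\big(1+\tfrac{4r}3\sigma\big)\big(1+\tfrac{4r}3w\sigma\big)
-2(1-r)\Big[1-\big(1+\tfrac w3\big)\sigma^2\Big]-\tfrac{2r}3wz^2\\
&\qquad=a\zeta^2-a\,cz\,\big(r+\tfrac43r^2\sigma\big)-\tfrac23(1-r)z^2-\tfrac{2r}3wz^2\\
&\qquad=a\zeta^2-a\,c\,\zeta z+\big[2(1-r)-\tfrac{2r}3w\big]z^2\ ,
\end{align*}
where in the last step $r+\frac43r^2\sigma=\zeta-(1-\frac43r^2)\sigma$ was inserted.
The terms linear in $y$ are
\begin{align*}
&\tfrac r3\,cy\Big[L\big(1+\tfrac{4r}3\sigma\big)
+(16rw-L)\big(1+\tfrac{4r}3w\sigma\big)+16w\sigma\Big]\\
&\qquad=\tfrac{16r}3\,wc\,\zeta y+\big(\tfrac{64}9r^3w^2+\tfrac49r^2Lc^2\big)zy\ .
\end{align*}
The coefficient of $y^2$ is the quantity $B_3$ below. When $\epsilon\neq0$ we have
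$1=3(\zeta-\sigma)$, so the remaining contribution is
\[
\epsilon c^2\sigma\Lambda_{1/3}
=\epsilon\Big[3c\,\zeta z-\big(3-\tfrac49w\big)z^2+\tfrac19c^2zy\Big]\ .
\]
Altogether,
\begin{equation}\label{Qform}
Q=a\zeta^2-(a-3\epsilon)\,c\,\zeta z+\tfrac{16r}3\,wc\,\zeta y
+B_1z^2+B_2\,zy+B_3\,y^2\ ,
\end{equation}
where
\begin{align*}
B_1&=2(1-r)-\tfrac{2r}3w-\epsilon\big(3-\tfrac49w\big)\ ,\\
B_2&=\tfrac{64}9r^3w^2+\tfrac19(4r^2L+\epsilon)\,c^2\ ,\\
B_3&=\tfrac23(1-r-rw)+\tfrac19r^2c^2(16rw-L)\ .
\end{align*}

Let $\theta=(a-3\epsilon)/(2a)$. In the first case $\theta=1/2$. In the second,
$a=48/23$ and $\theta=11/32$. Completing the square in $\zeta$ gives
\begin{equation}\label{square}
Q=a\Big(\zeta-\theta cz+\frac{8r}{3a}\,wcy\Big)^2+E_1z^2+E_2\,zy+E_3\,y^2\ ,
\end{equation}
with
\[
E_1=B_1-a\theta^2c^2\ ,\qquad E_2=B_2+\tfrac{16r}3\,\theta wc^2\ ,\qquad
E_3=B_3-\frac{64r^2}{9a}\,w^2c^2\ .
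\]

To estimate these coefficients, note that $L\leq2$ is equivalent to $r\leq3/4$, and
$L\geq3/2$ to $(1-2r)^2\geq0$. Thus $2\leq a\leq8/3$. Moreover, $w+c^2=1$ implies
$wc^2\leq1/4$ and $w^2c^2\leq4/27$.

For $\epsilon=0$ we have $E_1\geq\frac43-\frac29w-\frac23c^2\geq\frac23$. For
$\epsilon=5/23$,
\[
E_1=\tfrac59+\big(\tfrac{26}{207}-\tfrac{363}{1472}\big)c^2
\geq\tfrac59+\big(\tfrac18-\tfrac14\big)c^2\geq\tfrac{31}{72}\ .
\]
In both cases $E_1>2/5$. Since $\frac19(4r^2L+\epsilon)\leq\frac19(\frac89+\frac5{23})
<\frac18$,
\[
0\leq E_2\leq\tfrac{64}{243}w+\tfrac18c^2+\tfrac29\leq\tfrac{118}{243}<\tfrac12\ .
\]
Finally, $B_3\geq\frac29(1+c^2)-\frac2{81}c^2\geq\frac29$, so that
\[
E_3\geq\tfrac29-\tfrac{32}{81}\cdot\tfrac4{27}=\tfrac{358}{2187}>\tfrac4{25}\ .
\]
It follows that
\[
E_1z^2+E_2\,zy+E_3\,y^2\geq\tfrac25z^2-\tfrac12|zy|+\tfrac4{25}y^2\ .
\]
The right hand side is positive definite, because
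$4\cdot\frac25\cdot\frac4{25}=\frac{32}{125}>\frac14$. The coefficients of $z$ and $y$
inside the square in~(\ref{square}) are at most $1/2$ in modulus, and $a\geq2$. Hence
$Q\geq\delta_1(\zeta^2+z^2+y^2)$, as claimed.

\end{appendix}

\end{document}
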